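\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\qq}{\Z_2\Z_4\cQ_8}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the classification of\\ Hadamard $\qq$-codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\qq$-code is the Gray image of a subgroup of
$\Z_2^{k_1}\times\Z_4^{k_2}\times\cQ_8^{k_3}$. Del R\'io and Rif\`a sorted the
Hadamard codes of this kind into five shapes, and bounded the rank and the
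dimension of the kernel for each shape.

We give a short, self-contained proof of their theorem. It depends on a single
question: do the elements whose square is not the all-one word commute with each
other? If they do, the group is abelian or generalized dicyclic. If they do not,
it has a quaternion direct factor. The generators and the bounds are read off from
these two descriptions.
\end{abstract}

\section{Introduction}

Several good non-linear binary codes are Gray images of subgroups of $\Z_4^n$
\cite{z4}, and this makes it natural to ask which other groups can play the role of
$\Z_4$. For translation invariant propelinear codes the answer was found by Rif\`a
and Pujol \cite{rp}: the groups are the subgroups of direct products of copies of
$\Z_2$, $\Z_4$ and the quaternion group $\cQ_8$. This paper concerns the Hadamard
codes in that class. When the group is abelian, their rank and kernel were computed
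in \cite{kr,PRV06}. The general classification, into five shapes, is due to del R\'io
and Rif\`a \cite[Theorem~4.8]{dRR}. Our purpose is to simplify its proof.

The argument in \cite{dRR} starts from a normalized set of generators, studies the
number of pairs of generators with equal squares, and then runs through the possible
values of this number, changing generators to reduce some cases to others. Montolio
and Rif\`a \cite{MR} later deduced from the five shapes that the group has an abelian
normal subgroup of index at most four, and went on to determine the possible ranks and
dimensions of the kernel. We work in the opposite direction. The structure of the
group comes first, and the generators are chosen once, at the end.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:prop} expresses the rank
and the kernel by means of the swappers of \cite{dRR}. Its two lemmas are known
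\cite{dRR,MR}, and we include their proofs.

In Section~\ref{sec:had} we prove the dichotomy announced in the abstract
(Proposition~\ref{dichotomy}) and derive the classification (Theorem~\ref{main}),
including the abelian case, which \cite{dRR} quotes from \cite{PRV06}. Our starting
point, the commutator relation (\ref{normal}), already appears in
\cite[Lemma~4.3]{dRR}. We read it as saying that every subgroup which misses the
all-one word is normal. This places the problem inside classical group theory.
Dedekind \cite{De} described the finite groups in which all subgroups are normal, and
Blackburn \cite{Bl} those in which the non-normal subgroups have non-trivial
intersection (see also \cite{La}). The groups of Proposition~\ref{dichotomy} belong to
their lists. We use neither theorem, but splitting off a quaternion subgroup by means
of its centralizer is borrowed from the usual proof of Dedekind's. The description of
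the squares in that centralizer, and the subdivision according to whether the all-one
word is a square in an abelian subgroup, also occur in \cite{MR}.

\section{Preliminaries}\label{sec:prel}

Let $\cQ_8=\gen{\ba,\bb \mid \ba^4=1,\ \bb^2=\ba^2,\ \bb^{-1}\ba\bb=\ba^{-1}}$, let
$\cG=\Z_2^{k_1}\times\Z_4^{k_2}\times\cQ_8^{k_3}$, written multiplicatively with identity
$\be$, and put $n=k_1+2k_2+4k_3$. The \emph{Gray map} $\Phi:\cG\to\Z_2^n$ is the
injection defined factor by factor as the identity on $\Z_2$ and, for
$i,j,c\in\{0,1\}$, by
\begin{align*}
i+2c&\mapsto i(0,1)+c(1,1) &&\text{on }\Z_4,\\
\bb^j\ba^{i+2c}&\mapsto i(0,1,0,1)+j(0,1,1,0)+c(1,1,1,1) &&\text{on }\cQ_8.
\end{align*}
This is the map tabulated in \cite{dRR}. We write $\supp(x)$ for the support of
$\Phi(x)$, and $\bu$ for the involution whose image is the all-one word.

The subgroup $T(\cG)=\{t\in\cG:t^2=\be\}$ is central, and $\Phi(tx)=\Phi(t)+\Phi(x)$ for
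$t\in T(\cG)$ and $x\in\cG$. It contains all squares and all commutators
$(x,y)=x^{-1}y^{-1}xy$. Hence the commutator is symmetric and multiplicative in each
variable, and
\begin{equation}\label{square}
(xy)^2=x^2y^2(x,y).
\end{equation}
Two elements with $x^2=y^2=(x,y)\ne\be$ generate a copy of $\cQ_8$.

From now on $\cC$ is a subgroup of $\cG$, $C=\Phi(\cC)$ and $T=\cC\cap T(\cG)$. The
\emph{type} $(\sigma,\delta,\rho)$ of $\cC$ lists the dimensions over $\Z_2$ of $T$,
$Z(\cC)/T$ and $\cC/Z(\cC)$, where $Z(\cC)$ is the center. By a \emph{generating set}
$$x_1,\dots,x_\sigma;\quad y_1,\dots,y_\delta;\quad z_1,\dots,z_\rho$$
we mean representatives of bases of these three spaces. It is \emph{normalized} if at
most two of the $z_i$ have square $\bu$ and, when there are two, their commutator is
$\bu$.

The \emph{rank} $r$ of $C$ is the dimension of its linear span, and $k$ denotes the
dimension of its \emph{kernel} $K(C)=\{v\in\Z_2^n:C+v=C\}$, which is contained in $C$.

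A \emph{Hadamard code} consists of the $n$ rows of a Hadamard matrix, written in
binary, and their complements. If $C$ is Hadamard then, as it contains the zero word,
$\bu\in\cC$ and every codeword other than $\Phi(\be)$ and $\Phi(\bu)$ has weight $n/2$.
Also, no two coordinates agree on all of $C$, because the columns of a Hadamard matrix
are orthogonal.

\section{Rank and dimension of the kernel of $\qq$-codes}\label{sec:prop}

The \emph{swapper} $[x,y]$ of $x,y\in\cG$ is defined by
\begin{equation}\label{swapper}
\Phi(x)+\Phi(y)=\Phi(xy)+\Phi([x,y]).
\end{equation}
Products of binary vectors are taken coordinatewise.

\begin{lemm}\label{local}
Let $x,y\in\cG$.
\begin{enumerate}
\item The swapper takes values in $T(\cG)$, is multiplicative in each variable, and is
trivial if either variable lies in $T(\cG)$. Moreover $[x,x]=x^2$.
\item The supports of $[x,y]$ and $(x,y)$ lie in $\supp(x^2)\cap\supp(y^2)$.
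\item If $x$ and $y$ commute then $\Phi([x,y])=\Phi(x^2)\Phi(y^2)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $\cG$ is a single factor, and $\Z_2$ is trivial. In $\cQ_8$, the
product of the elements with parameters $(i,j,c)$ and $(i',j',c')$ has parameters
$(i+i',\,j+j',\,c+c'+ii'+jj'+ij')$ modulo $2$, so their swapper is
$\ba^{2(ii'+jj'+ij')}$. In $\Z_4$ it is likewise $2ii'$. This and (\ref{swapper}) give
item 1. Items 2 and 3 follow if $x$ or $y$ is in $T(\cG)$. Otherwise $x^2=y^2=\bu$, so
item 2 is clear; and if $x,y$ commute then $y\in\{x,x^3\}$, so $[x,y]=x^2=\bu$.
\end{proof}

\begin{lemm}\label{rank}
Let $g_1,\dots,g_{\delta+\rho}$ be a basis of $\cC$ modulo $T$, and let $h$ be the dimension
of the subspace of $T(\cG)/T$ spanned by the $[g_i,g_j]$ with $i<j$. Then
$$r=\sigma+\delta+\rho+h,\qquad
K(C)=\{\Phi(x): x\in\cC,\ [x,y]\in T\text{ for all }y\in\cC\}.$$
In particular $k\ge\sigma$.
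\end{lemm}

\begin{proof}
Let $W$ be generated by $T$ and these swappers. Modulo $T$ the swapper is an
alternating bilinear map on $\cC/T$, so $W$ contains $[x,y]$ for all $x,y\in\cC$. By
(\ref{swapper}), the set $\Phi(\cC W)=C+\Phi(W)$ is closed under addition and lies in the
span of $C$. So it is that span, and it has $2^h|\cC|$ elements since $\cC\cap W=T$.
Finally, for $x,y\in\cC$, the word $\Phi(x)+\Phi(y)=\Phi(xy[x,y])$ is in $C$ exactly when
$[x,y]\in T$.
\end{proof}

\section{Hadamard $\qq$-codes}\label{sec:had}

Assume now that $C$ is a Hadamard code. The supports of the elements of
$T\setminus\{\be,\bu\}$ all have size $n/2$, so for $s,t\in T$ we have
\begin{equation}\label{nested}
t\ne\bu\ \text{ and }\ \supp(s)\subseteq\supp(t)\quad\Longrightarrow\quad s\in\gen{t}.
\end{equation}
By item 2 of Lemma~\ref{local} it follows that, for $x,y\in\cC$,
\begin{equation}\label{normal}
x^2\ne\bu\quad\Longrightarrow\quad (x,y)\in\gen{x^2}.
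\end{equation}

\begin{prop}\label{dichotomy}
If $\cC$ is not abelian then one of the following holds.
\begin{itemize}
\item[\rm(A)] $\cC$ has an abelian subgroup $A\supseteq T$ of index $2$ such that $z^2=\bu$
and $(z,a)=a^2$ for all $z\in\cC\setminus A$ and $a\in A$.
\item[\rm(B)] $\cC=(Q\times R)T$, where $Q\cong\cQ_8$ has involution $t\ne\bu$, and $R$ is
either trivial or a copy of $\Z_4$ or $\cQ_8$ with involution $t\bu$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that the elements of $\cC$ whose square is not $\bu$ commute pairwise. Let $A$
be maximal among the abelian subgroups of $\cC$ containing them; in particular
$T\subseteq A$. If $z\in\cC\setminus A$ and $a\in A$ then $z^2=(za)^2=\bu$, so $(z,a)=a^2$ by
(\ref{square}). Thus the product of any two elements outside $A$ centralizes $A$, and
so lies in $A$. Hence $A$ has index $2$ and (A) holds.

Otherwise there are non-commuting $x,y\in\cC$ with $x^2\ne\bu\ne y^2$. By (\ref{normal}),
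$x^2=(x,y)=y^2$. Call this element $t$, and let $B$ be the centralizer in $\cC$ of
$Q=\gen{x,y}\cong\cQ_8$. For $g\in\cC$, (\ref{normal}) gives $(x,g)=t^i$ and $(y,g)=t^j$
for some $i,j$, and then $x^jy^ig\in B$. Therefore $\cC=QB$.

In each factor of $\cG$ where $t$ is non-trivial, $Q$ projects onto $\cQ_8$, so $B$
projects into the center of $\cQ_8$. Hence $\supp(g^2)\subseteq\supp(t\bu)$ for $g\in B$,
and (\ref{nested}) shows that every element of $B\setminus T$ has square $t\bu$. By
(\ref{square}), any two elements of $B$ that are independent modulo $T$ have commutator
$t\bu$. There cannot be three independent ones, as they would give
$t\bu=(g_1,g_2g_3)=(g_1,g_2)(g_1,g_3)=\be$. So a basis of $B$ modulo $T$ generates a group
$R$ as in (B), with $B=RT$. It commutes with $Q$, and meets $Q$ trivially because
$t\ne t\bu$.
\end{proof}

We can now prove the classification of del R\'io and Rif\`a.

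\begin{theo}\label{main}
Let $\cC\le\cG$ be of type $(\sigma,\delta,\rho)$ and let $C=\Phi(\cC)$ be a Hadamard code of
length $2^m$. Then $m=\sigma+\delta+\rho-1$ and $\cC$ has a normalized generating set for
which one of the following holds.
\begin{enumerate}
\item $\rho=0$. Here $\cC\cong\Z_2^{\sigma-\delta}\times\Z_4^\delta$ and the code is
$\Z_2\Z_4$-linear, that is, $k_3=0$.
\begin{enumerate}
\item In the $\Z_4$-linear case, $k_1=0$, the code is linear for $\delta\in\{1,2\}$, while
$k=\sigma+1$ and $r=\sigma+\delta+\binom{\delta-1}{2}$ for $\delta\ge3$.
\item If $k_1>0$ then $\sigma>\delta$. The code is linear for $\delta\in\{0,1\}$, while
$k=\sigma$ and $r=\sigma+\delta+\binom{\delta}{2}$ for $\delta\ge2$.
\end{enumerate}
\item $\delta=0$, $z_1^2=z_2^2=(z_1,z_2)=\bu$, and $(z_i,z_j)=z_j^2$, $(z_j,z_l)=\be$ for
$i\le2<j,l$. Here $\cC\cong\Z_2^{\sigma-\rho+1}\times(\Z_4^{\rho-2}\rtimes\cQ_8)$,
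$k\ge\sigma\ge\rho-1$ and $r\le\sigma+\rho+1+\binom{\rho-1}{2}$.
\item $\delta=0$, $z_1^2=\bu\notin\gen{z_2^2,\dots,z_\rho^2}\cong\Z_2^{\rho-1}$, and
$(z_1,z_i)=z_i^2$, $(z_i,z_j)=\be$ for $i,j\ge2$. Here
$\cC\cong\Z_2^{\sigma-\rho}\times(\Z_4^{\rho-1}\rtimes\Z_4)$, $k\ge\sigma\ge\rho$ and
$r\le\sigma+\rho+\binom{\rho}{2}$.
\item $\rho=2$, $\delta\le1$ and $z_1^2=z_2^2=(z_1,z_2)\ne\bu$. Here
$\cC\cong\Z_2^{\sigma-\delta-1}\times\Z_4^\delta\times\cQ_8$, $k\ge\sigma\ge\delta+1$ and
$r\le\sigma+\delta+\rho+1\le\sigma+4$.
\item $\delta=0$, $\rho=4$, $z_1^2=z_2^2=(z_1,z_2)=\bu\ne z_3^2=z_4^2=(z_3,z_4)$, and
$(z_i,z_j)\in\gen{z_j^2}$ for $i\le2<j$. Here
$\cC\cong\Z_2^{\sigma-2}\times(\cQ_8\rtimes\cQ_8)\cong\Z_2^{\sigma-2}\times\cQ_8\times\cQ_8$,
$k\ge\sigma\ge2$ and $r\le\sigma+6$.
\end{enumerate}
\end{theo}

\begin{proof}
The value of $m$ comes from $|\cC|=2n$. By Lemma~\ref{rank} we have $k\ge\sigma$, and the
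statements on $r$ are statements on $h$. If $H$ is a subgroup with $\cC=HT$, then a
complement of $H\cap T$ in $T$ gives $\cC\cong\Z_2^s\times H$, where
$2^s|H|=2^{\sigma+\delta+\rho}$. So for the isomorphisms in shapes 2--5 it is enough to
identify such an $H$, and the lower bounds on $\sigma$ just say that $s\ge0$. The $x_i$
will be any basis of $T$. The relations listed in each shape make the generating set
normalized; in shape 2 we shall also have $z_j^2\ne\bu$ for $j\ge3$.

\medskip\noindent\emph{Case (A): shapes 2 and 3.}
Fix $z\in\cC\setminus A$; it inverts every element of $A$. As $\cC$ is not abelian, its
center lies in $A$ and therefore equals $T$. Thus $\delta=0$. Squaring is a homomorphism
on $A$ with kernel $T$, so any basis $a_2,\dots,a_\rho$ of $A$ modulo $T$ has independent
squares and generates a copy of $\Z_4^{\rho-1}$.

If $\bu$ is not a square in $A$, put $z_1=z$ and $z_i=a_i$ for $i\ge2$. The involution
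$\bu$ of $\gen{z_1}$ is not in $\gen{z_2,\dots,z_\rho}$, so we may take
$H=\gen{z_2,\dots,z_\rho}\rtimes\gen{z_1}$. Since $h\le\binom{\rho}{2}$, we have shape 3.

If $\bu$ is a square in $A$, choose the basis with $a_2^2=\bu$, and put $z_1=z$,
$z_2=za_2$ and $z_j=a_j$ for $j\ge3$. Then $z_1^2=z_2^2=(z_1,z_2)=\bu$ and
$\bu\notin\gen{z_3,\dots,z_\rho}$, so we may take
$H=\gen{z_3,\dots,z_\rho}\rtimes\gen{z_1,z_2}$. By item 3 of Lemma~\ref{local},
$[a_2,a_j]=a_j^2\in T$ for $j\ge3$. The basis $z,a_2,\dots,a_\rho$ therefore gives
$h\le\binom{\rho}{2}-(\rho-2)=1+\binom{\rho-1}{2}$, and we have shape 2.

\medskip\noindent\emph{Case (B): shapes 4 and 5.}
Take $H=Q\times R$ and write $Q=\gen{x,y}$. Since $t$ and $t\bu$ have disjoint supports,
item 2 of Lemma~\ref{local} shows that all swappers between $Q$ and $R$ are trivial.

If $R$ is cyclic then $Z(\cC)=RT$, so $\rho=2$ and $R\cong\Z_4^\delta$ with $\delta\le1$. Put
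$z_1=x$, $z_2=y$ and, if $\delta=1$, let $y_1$ generate $R$. Only $[x,y]$ can contribute to
$h$, so $h\le1$ and we have shape 4.

If $R=\gen{x',y'}\cong\cQ_8$ then $\delta=0$ and $\rho=4$. For the basis $x,y,x',y'$, only
$[x,y]$ and $[x',y']$ can contribute to $h$, so $h\le2$. The elements $z_1=xx'$, $z_2=yy'$,
$z_3=x$, $z_4=y$ satisfy the relations of shape 5, and
$H=\gen{z_3,z_4}\rtimes\gen{z_1,z_2}$.

\medskip\noindent\emph{The abelian case: shape 1.}
Now $\rho=0$, $\cC\cong\Z_2^{\sigma-\delta}\times\Z_4^\delta$, and $S=\{x^2:x\in\cC\}$ is a subgroup
of $T$ of order $2^\delta$. The Gray image of a proper subgroup of $\Z_4$ or $\cQ_8$ has two
equal coordinates, so $\cC$ projects onto each such factor. In particular $k_3=0$. If
$k_1>0$ then $\bu\notin S$, whence $\sigma>\delta$. If $k_1=0$ then no coordinate vanishes on
the linear code $\Phi(S)$, so its average weight is $n/2$. As it contains the zero word,
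it contains a word of weight above $n/2$; that is, $\bu\in S$.

Put $d=\delta$ if $k_1>0$ and $d=\delta-1$ if $k_1=0$. Choose a basis
$\bu,t_1,\dots,t_{\sigma-1}$ of $T$ such that $t_1,\dots,t_d$, together with $\bu$ if $k_1=0$,
form a basis of $S$. Let $f_i=\Phi(t_i)$. Every non-empty sum of distinct $f_i$ has weight
$n/2$. So, for each $c\in\Z_2^{\sigma-1}$, the number of coordinates $p$ with $f_i(p)=c_i$ for
all $i$ is
$$\sum_{p=1}^n\ \prod_{i=1}^{\sigma-1}\frac{1+(-1)^{f_i(p)+c_i}}{2}=\frac{n}{2^{\sigma-1}}>0.$$
Hence the square-free monomials in the $f_i$ are linearly independent, and those of
degree at most one span $\Phi(T)$.

Apply Lemma~\ref{rank} to square roots in $\cC$ of the chosen basis of $S$. By item 3 of
Lemma~\ref{local}, the images of their swappers outside $T$ are the $f_if_j$ with
$i<j\le d$. Thus $h=\binom d2$, and $C$ is linear if $d\le1$. Let $d\ge2$ and $x\in\cC$, and
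write $\Phi(x^2)=c_0+c_1f_1+\dots+c_df_d$. Then $\Phi(x)\in K(C)$ if and only if
$\Phi(x^2)f_j\in\Phi(T)$ for all $j\le d$, which holds if and only if $c_1=\dots=c_d=0$. So
$K(C)$ is the image of $\{x\in\cC:x^2\in\gen{\bu}\}$, and $k=\sigma+\delta-d$. This gives (a)
and (b).
\end{proof}

\begin{rema}\rm
The statement above differs in form from \cite[Theorem~4.8]{dRR} in two places. In
shape 1 we have made explicit that ``$\Z_4$-linear'' refers to the given subgroup and
means $k_1=0$. It cannot be read as a property of the binary code alone, since every
$\Z_4$-linear Hadamard code is permutation equivalent to one with $k_1>0$ \cite{KV}. In
shape 5 the original statement has a semidirect product and the bound $r\le\sigma+7$,
whereas the proof above gives a direct product and $r\le\sigma+6$. We claim no priority
for this bound, as the possible ranks are determined in \cite{MR}.
\end{rema}

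\end{document}
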